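\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\Q}{\mathbf{Q}}
\newcommand*{\Kbar}{\overline{K}}
\newcommand*{\dd}{\mathbf{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
  \newtheorem{theorem}[equation]{Theorem}
  \newtheorem{proposition}[equation]{Proposition}
  \newtheorem{lemma}[equation]{Lemma}
  \newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
  \newtheorem{example}[equation]{Example}
  \newtheorem{remark}[equation]{Remark}

\begin{document}
\title[APF extensions from an arbitrary tower]{Recognizing APF and strictly APF extensions from an arbitrary tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11S15. Secondary: 11S05}

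\begin{abstract}
Let $L$ be the union of an infinite tower of totally wildly ramified extensions of a local field $K$. For $K$ finite over $\Q_p$, Cais, Davis and Lubin characterized the strictly APF property of $L/K$ by the existence of a special tower. We give necessary and sufficient conditions, both for APF and for strictly APF, which apply to \emph{every} tower and in either characteristic, and we compute the constant $c(L/K)$ exactly. In characteristic zero we show that strictness depends only on the degrees of the elementary steps and on the orders of magnitude of the valuations of their differents; in characteristic $p$ this is false. We also answer a question of Cais, Davis and Lubin.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field complete for a discrete valuation $v$, with $v(K^\times)=\Z$ and with perfect residue field of characteristic $p>0$. We allow $K$ to have characteristic $p$, in which case $v(p)=\infty$. All extensions of $K$ lie in a fixed separable closure $\Kbar$, and $G_E:=\Gal(\Kbar/E)$. An extension $L/K$ is \emph{arithmetically profinite} (APF) when $G_K^uG_L$ has finite index in $G_K$ for each $u$. An infinite APF extension is \emph{strictly APF} when the constant $c(L/K)$ of Definition~\ref{def strict} is positive. These are the hypotheses of the Fontaine--Wintenberger theory of norm fields \cite{Wintenberger}. In characteristic zero they hold for totally ramified $p$-adic Lie extensions by Sen's theorem \cite{Sen}, but many extensions of interest are given by a sequence of polynomials, and little is known about their Galois closures.

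Throughout, $L/K$ is an infinite, totally wildly ramified extension, given with a \emph{tower}: a chain of finite extensions $K=E_1\subsetneq E_2\subsetneq\cdots$ whose union is $L$. Put $e_n:=[E_n:K]$ and $q_n:=[E_{n+1}:E_n]$. Let $\pi_n$ be any uniformizer of $E_n$, let $f_n$ be the minimal polynomial of $\pi_{n+1}$ over $E_n$, and write
\begin{gather*}
f_n(x)=\sum_{j=0}^{q_n}a_{n,j}x^j,\qquad
g_n(x):=f_n(x+\pi_{n+1})=\sum_{d=1}^{q_n}b_{n,d}x^d,\\
\epsilon_n:=\min\{v(p),v(a_{n,1}),\dots,v(a_{n,q_n-1})\}.
\end{gather*}
The $v(b_{n,d})$ are explicit functions of the $v(a_{n,j})$; see Lemma~\ref{coefficients}.

For $K$ finite over $\Q_p$, Cais, Davis and Lubin \cite[Theorem~1.1]{CDL} proved that $L/K$ is strictly APF if and only if \emph{some} tower for $L$, with norm compatible uniformizers, satisfies
\begin{equation}\label{CDL conditions}
\sup_n q_n<\infty\qquad\text{and}\qquad\inf_n\epsilon_n>0.
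\end{equation}
This criterion has been applied in $p$-adic dynamics \cite{HamblenJones,Poyeton}. For towers obtained by iterating one polynomial, Sing \cite{Sing} has given further sufficient conditions for the APF property, and Barcau and Pa\c{s}ol \cite{BarcauPasol} for the weaker property of deep ramification. However, the criterion decides nothing when the tower at hand fails (\ref{CDL conditions}), and its authors point out the difficulty of applying it to a given extension \cite[Remark~4.5]{CDL}. It does not characterize the APF property itself, and its necessity direction breaks down in characteristic $p$ \cite[Example~4.4]{CDL}.

Our purpose is to remove these restrictions. In the theorems below the tower and the uniformizers are arbitrary. We write $|\cdot|_p$ for the usual $p$-adic absolute value on $\Z$.

\begin{theorem}\label{APF theorem}
The extension $L/K$ is APF if and only if
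\[
\sum_{n\ge1}\frac{v(a_{n,j_n})}{|j_1j_2\cdots j_{n-1}|_p}=\infty
\]
for every sequence of integers $1\le j_n\le q_n$ with $j_n<q_n$ infinitely often.
\end{theorem}

To treat strictness, call a sequence $\dd=(d_n)_{n\ge1}$ of positive integers with $d_n\mid q_n$ a \emph{path}, and set
\[
D(\dd):=\prod_{n\ge1}\frac{q_n}{d_n},\qquad
W(\dd):=\sum_{n\ge1}d_1\cdots d_{n-1}\,v(b_{n,d_n}),
\]
either of which may be infinite. For $k\ge0$ let $w_k:=\inf\{W(\dd):D(\dd)\ge p^k\}$. These numbers are finite because $b_{n,1}\ne0$, and $0=w_0\le w_1\le\cdots$.

\begin{theorem}\label{exact theorem}
Set
\[
\gamma:=\inf_{k\ge1}\ \max_{0\le l<k}\ \frac{w_k-w_l}{p^{k-l}-1}.
\]
Then $L/K$ is strictly APF if and only if $\gamma>0$. Moreover $c(L/K)=\gamma$ whenever $L/K$ is APF.
\end{theorem}

In characteristic zero the exact valuations turn out to be irrelevant, and there is a purely combinatorial answer. A side of the Newton polygon of $g_n$ with endpoints $(d',y')$ and $(d,y)$, where $1\le d'<d$, has \emph{ratio} $d/d'$ and \emph{height} $y'-y$. List the sides of $g_1$, then those of $g_2$, and so on, reading each polygon from right to left. Let $r_m$ and $h_m$ be the ratio and the height of the $m$-th side in the list. If every polygon has only one side, as happens when no step of the tower has an intermediate field, then $r_n=q_n$, the height $h_n$ is the valuation of the different of $E_{n+1}/E_n$, and $\epsilon_n\le h_n\le4\epsilon_n$.

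\begin{theorem}\label{partition theorem}
Assume that $K$ has characteristic zero or, more generally, that the heights $h_m$ are bounded above. Then $L/K$ is strictly APF if and only if there are a constant $C$ and a partition of the positive integers into blocks $B_1,B_2,\dots$, numbered in the order of their least elements, such that for every $k$:
\begin{enumerate}
\item $\prod_{m\in B_k}r_m\le C$. \label{block size}
\item For each $n\in B_k$, \label{block height}
\[
C^{-1}\le h_n\prod_{\substack{m<n\\ m\notin B_1\cup\dots\cup B_k}}r_m\le C.
\]
\end{enumerate}
\end{theorem}

A tower satisfying (\ref{CDL conditions}) satisfies these conditions for the partition into singletons. In general a height may be arbitrarily small, and (\ref{block height}) says how small it has to be. Example~\ref{char p example} shows that when the heights are unbounded, no criterion that sees them only up to bounded factors can exist.

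Theorem~\ref{exact theorem} also yields the form of the theorem of \cite{CDL} that is valid in both characteristics.

\begin{corollary}\label{uniform corollary}
The extension $L/K$ is strictly APF if and only if some tower satisfies $\inf_n\epsilon_n/q_n>0$. For any such tower, $c(L/K)\ge\inf_n\epsilon_n/(q_n-1)$.
\end{corollary}

In characteristic zero this condition is equivalent to (\ref{CDL conditions}), since $\epsilon_n\le v(p)$. The lower bound is attained by the towers of \cite[Example~4.1]{CDL}.

Finally, it is asked in \cite[Remark~4.3(2)]{CDL} whether $\inf\epsilon_n>0$ holds for all towers in a strictly APF extension. It does not.

\begin{theorem}\label{question theorem}
Assume that $K$ has characteristic zero and that $L/K$ is strictly APF, with elementary subextensions $\{K_m\}$.
\begin{enumerate}
\item A tower satisfies $\inf\epsilon_n>0$ if and only if there is a constant $C$ such that each $E_n$ is an extension of degree at most $C$ of some $K_m$. \label{which towers}
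\item If $L/K$ is Galois, then every tower satisfies $\inf\epsilon_n>0$ if and only if $\Gal(L/K)$ has an open subgroup isomorphic to $\Z_p$. \label{which groups}
\end{enumerate}
\end{theorem}

In \S\ref{examples} we apply the criteria to explicit towers of trinomials. These include a negative answer to the question with all $q_n=p$, and a tower whose strictness is destroyed by \emph{increasing} the valuations of the coefficients.

\begin{remark}
As in \cite{CDL} and \cite{Sing}, our starting point is the description of transition functions by Newton copolygons \cite{Lubin}. The composition of such piecewise linear functions in a tower of two steps is also used by Keating \cite{Keating} to study indices of inseparability. For the path $\dd=(1,1,\dots)$, the number $W(\dd)$ is the limit of the valuations of the differents of the $E_n/K$, so its divergence is the deep ramification condition of Coates and Greenberg \cite{CoatesGreenberg}. That condition is known to be weaker than APF \cite{Fesenko}. Proposition~\ref{APF paths} shows that APF is the same divergence along every path with $D(\dd)=\infty$.
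\end{remark}

\section{Transition functions and Newton polygons}

We number ramification groups as in \cite{Lubin} and \cite{CDL}, so that our $G_F^t$ is the group $G_F^{t-1}$ of \cite{Wintenberger}. For the facts recalled before Lemma~\ref{coefficients}, see \cite[Appendice]{Deligne}, \cite{Lubin}, \cite[\S1]{Wintenberger} and \cite[\S2]{CDL}.

Let $F$ be finite over $K$, and let $E/F$ be finite and totally ramified, with uniformizer $\pi$ and normalized valuation $v_E$. The transition function of $E/F$ is
\[
\phi_{E/F}(x):=\frac{1}{[E:F]}\sum_{\sigma}\min\{x,v_E(\sigma\pi-\pi)\}\qquad(x\ge0),
\]
where $\sigma$ runs over the $F$-embeddings of $E$ in $\Kbar$. Its inverse is
\begin{equation}\label{psi integral}
\psi_{E/F}(u)=\int_0^u[G_F:G_F^tG_E]\,dt,
\end{equation}
and the integrand is the degree over $F$ of the subfield of $E$ fixed by $G_F^t$. The function $\psi_{E/F}$ is convex and piecewise linear, and $\psi_{E/F}(u)\ge u$ with equality on $[0,1]$. In a tower one has $\psi_{E'/F}=\psi_{E'/E}\circ\psi_{E/F}$. For functions of a real variable, a prime will always denote the \emph{right} derivative.

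We use (\ref{psi integral}) to define $\psi_{E/F}$ for infinite $E$ as well, allowing the value $\infty$, and we put
\[
i(E/F):=\sup\{u:\psi_{E/F}(u)=u\}.
\]
By monotone convergence $\psi_{L/K}=\sup_n\psi_{E_n/K}$, and so $\psi_{L/K}=\psi_{L/E}\circ\psi_{E/K}$ for every finite subextension $E$. As the integrand is nondecreasing, $L/K$ is APF exactly when $\psi_{L/K}$ is finite everywhere.

An extension $E/F$ of degree $q>1$ is \emph{elementary of level $\ell$} if
\[
\psi_{E/F}(u)=\max\{u,\,qu-(q-1)\ell\}.
\]
Suppose that $L/K$ is APF. Let $u_1<u_2<\cdots$ be the abscissae of the vertices of $\psi_{L/K}$, and put $u_0:=0$. The \emph{$m$-th elementary subextension} $K_m$ is the subfield of $L$ fixed by $G_K^t$ for $u_{m-1}<t<u_m$. The $K_m$ form a tower for $L$, and $K_{m+1}/K_m$ is elementary of level $i_m:=\psi_{L/K}(u_m)$. The same construction cuts a finite extension into finitely many elementary steps.

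\begin{definition}[{\cite[1.4.1]{Wintenberger}}]\label{def strict}
If $L/K$ is APF, then
\[
c(L/K):=\inf_m\frac{i_m}{[K_{m+1}:K]}=\inf_m\frac{\psi_{L/K}(u_m)}{\psi'_{L/K}(u_m)},
\]
and $L/K$ is \emph{strictly APF} when this number is positive.
\end{definition}

The shift in numbering may change the value of $c(L/K)$, but not whether it is positive. The quotient $\psi_{L/K}/\psi_{L/K}'$ increases between vertices and $u_1\ge1$, so strictness amounts to a positive lower bound for this quotient on $[1,\infty)$.

\begin{proposition}[{\cite[Lemma~1]{Lubin}}]\label{copolygon}
For $x\ge0$,
\[
\phi_{E_{n+1}/E_n}(x)=\min_{1\le d\le q_n}\Big\{e_nv(b_{n,d})+\frac{d}{q_n}x\Big\}.
\]
\end{proposition}

Indeed, the roots of $g_n$ are the $\sigma\pi_{n+1}-\pi_{n+1}$, and the formula expresses the multiplicativity of Gauss norms. By (\ref{psi integral}) the slopes of $\psi_{E_{n+1}/E_n}$ divide $q_n$, so only divisors $d$ of $q_n$ are needed in the minimum. Inverting, we obtain
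\begin{equation}\label{one step}
\psi_{E_{n+1}/E_n}(u)=\max_{d\mid q_n}\ \frac{q_n}{d}\big(u-e_nv(b_{n,d})\big).
\end{equation}

The next lemma compares the two sets of coefficients. Its first part is taken from \cite[\S3]{CDL}.

\begin{lemma}\label{coefficients}
For every $n$ the following hold.
\begin{enumerate}
\item $v(b_{n,d})=\min_{d\le j\le q_n}\big\{v\big(\binom jda_{n,j}\big)+(j-d)/e_{n+1}\big\}$. \label{b formula}
\item If $0<j<q_n$ and $d=|j|_p^{-1}$, then $v(b_{n,d})\le2v(a_{n,j})$. \label{a to b}
\item If $d$ is a proper divisor of $q_n$ and $v(b_{n,d})<v(p)$, then there is $0<j<q_n$ with $|j|_p^{-1}\le d$ and $v(a_{n,j})\le v(b_{n,d})$. \label{b to a}
\item The minimum of $v(b_{n,d})$ over the proper divisors $d$ of $q_n$ lies in $[\epsilon_n,2\epsilon_n]$, and $\epsilon_n\le i(E_{n+1}/E_n)/e_n\le4\epsilon_n$. \label{first break}
\end{enumerate}
\end{lemma}

\begin{proof}
The nonzero terms of $b_{n,d}=\sum_{j\ge d}\binom jda_{n,j}\pi_{n+1}^{j-d}$ have valuations in distinct classes modulo $e_n^{-1}\Z$, which gives (\ref{b formula}). When $d$ is a power of $p$, Lucas's theorem says that $\binom jd$ is congruent modulo $p$ to the coefficient of $d$ in the base $p$ expansion of $j$. In (\ref{a to b}) this digit is nonzero, so $v(b_{n,d})\le v(a_{n,j})+1/e_n$; and $1/e_n\le v(a_{n,j})$ because $f_n$ is Eisenstein. In (\ref{b to a}), take $j$ attaining the minimum in (\ref{b formula}). Then $p\nmid\binom jd$, so the digit is nonzero and $|j|_p^{-1}\le d$. In particular $j\ne q_n$.

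In (\ref{first break}), the minimum is at least $\epsilon_n$ by (\ref{b to a}). It is at most $2\epsilon_n$ by (\ref{a to b}) and the bound $v(b_{n,q_n/p})\le v(p)+1/e_n\le 2v(p)$, which comes from the term $j=q_n$ in (\ref{b formula}). By (\ref{one step}), $i(E_{n+1}/E_n)/e_n$ is the minimum of $v(b_{n,d})/(1-d/q_n)$ over the proper divisors $d$, and $1/2\le1-d/q_n<1$.
\end{proof}

\section{Proofs of Theorems~\ref{APF theorem} and~\ref{exact theorem}}

In this section we abbreviate $\psi_{L/K}$ to $\psi$. For a path $\dd$, let $\dd^{(N)}$ be the path obtained on replacing $d_n$ by $q_n$ for all $n\ge N$. Since $b_{n,q_n}=1$, the numbers $D(\dd^{(N)})$ and $W(\dd^{(N)})$ are the partial products of $D(\dd)$ and the partial sums of $W(\dd)$.

\begin{lemma}\label{path lemma}
For $u\ge0$ and $N\ge1$,
\[
\psi_{E_N/K}(u)=\max_{\dd}\ D(\dd^{(N)})\big(u-W(\dd^{(N)})\big).
\]
For each $u$ there is one path which attains the maximum for all $N$.
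\end{lemma}

\begin{proof}
Write $X_N(\dd)$ for the quantity being maximized. Then $X_1(\dd)=u$, and the relation $e_N=d_1\cdots d_{N-1}D(\dd^{(N)})$ gives
\[
X_{N+1}(\dd)=\frac{q_N}{d_N}\big(X_N(\dd)-e_Nv(b_{N,d_N})\big).
\]
The right side increases with $X_N(\dd)$, which depends only on $d_1,\dots,d_{N-1}$. The formula therefore follows by induction from (\ref{one step}) and transitivity. For the last assertion, let $d_N$ be a divisor which attains the maximum in (\ref{one step}) at the point $\psi_{E_N/K}(u)$.
\end{proof}

\begin{proposition}\label{APF paths}
The extension $L/K$ is APF if and only if every path with $D(\dd)=\infty$ has $W(\dd)=\infty$.
\end{proposition}

\begin{proof}
If $D(\dd)=\infty$ and $W(\dd)<u<\infty$, then $\psi(u)=\infty$ by Lemma~\ref{path lemma}. Conversely, suppose that $\psi(u)=\infty$, and let $\dd$ be the path which the lemma attaches to $u$. Then $D(\dd^{(N)})(u-W(\dd^{(N)}))$ tends to infinity. This forces $W(\dd)\le u$ and $D(\dd)=\infty$.
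\end{proof}

\begin{proof}[Proof of Theorem~\ref{APF theorem}]
Suppose that the series converges for some sequence $(j_n)$ as in the statement, and put $d_n:=|j_n|_p^{-1}$. This is a path with $d_n<q_n$ whenever $j_n<q_n$, so $D(\dd)=\infty$. By Lemma~\ref{coefficients}(\ref{a to b}), $W(\dd)$ is at most twice the sum of the series. Hence $L/K$ is not APF.

Now suppose that $L/K$ is not APF, and choose $\dd$ with $D(\dd)=\infty$ and $W(\dd)<\infty$. Then $v(b_{n,d_n})\to0$, so there is $N$ with $v(b_{n,d_n})<v(p)$ for $n\ge N$. If $n\ge N$ and $d_n<q_n$, let $j_n$ be given by Lemma~\ref{coefficients}(\ref{b to a}); for all other $n$ put $j_n:=q_n$. Infinitely many $j_n$ are less than $q_n$, and for every $n$ we have
\[
v(a_{n,j_n})\le v(b_{n,d_n})\qquad\text{and}\qquad
|j_1\cdots j_{n-1}|_p^{-1}\le e_N\,d_1\cdots d_{n-1}.
\]
The series for $(j_n)$ is thus bounded by $e_NW(\dd)$.
\end{proof}

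\begin{proof}[Proof of Theorem~\ref{exact theorem}]
We first show that
\begin{equation}\label{envelope}
\psi(u)=\sup_{k\ge0}\ p^k(u-w_k).
\end{equation}
By Lemma~\ref{path lemma}, $\psi(u)$ is the supremum of $D(\dd)(u-W(\dd))$ over the paths with $D(\dd)<\infty$. This gives the inequality $\le$. By truncation, such paths also suffice to compute $w_k$. If $p^k\le D(\dd)<\infty$, then
\[
p^k(u-W(\dd))\le\max\{0,\,D(\dd)(u-W(\dd))\}\le\psi(u),
\]
which gives the other inequality.

For each $k\ge1$ there is $l<k$ with $w_k\ge w_l+\gamma(p^{k-l}-1)\ge w_l+\gamma(k-l)$. By induction,
\begin{equation}\label{linear growth}
w_k\ge\gamma k\qquad\text{for all }k.
\end{equation}
If $\gamma>0$, it follows from (\ref{envelope}) that $\psi$ is finite, so $L/K$ is APF. It remains to prove that $c(L/K)=\gamma$ when $L/K$ is APF.

In that case (\ref{envelope}) shows that $w_k\to\infty$. On a bounded interval only finitely many of the functions $p^k(u-w_k)$ take a nonnegative value, so a segment of $\psi$ of slope $p^k$ is part of the graph of $p^k(u-w_k)$. Let $(u,y)$ be a vertex of $\psi$, with slope $p^s$ on its left and $p^t$ on its right. Then
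\[
w_k\ge u-y/p^k\quad\text{for all }k,\quad\text{with equality for }k=s\text{ and }k=t.
\]
Let $\gamma_k$ be the maximum occurring in the definition of $\gamma$. For $l<t$ we get $w_t-w_l\le yp^{-t}(p^{t-l}-1)$, with equality at $l=s$. Hence $\gamma_t=y/p^t$. For $s<k\le t$ we get $w_k-w_s\ge yp^{-k}(p^{k-s}-1)$, whence $\gamma_k\ge y/p^t$. Therefore
\[
\min_{s<k\le t}\gamma_k=\frac{y}{p^t}=\frac{\psi(u)}{\psi'(u)}.
\]
As the vertex varies, the ranges $s<k\le t$ cover all $k\ge1$. Taking the infimum gives $\gamma=c(L/K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform corollary}]
Put $\epsilon:=\inf\epsilon_n/(q_n-1)$. Let $k\ge1$ and $D(\dd)\ge p^k$, and define $n$ and $l$ by $p^l=D(\dd^{(n)})<p^k\le D(\dd^{(n+1)})$. Then $d_n<q_n$ and $p^{k-l}\le q_n$. By Lemma~\ref{coefficients}(\ref{first break}),
\[
W(\dd)\ge W(\dd^{(n)})+\epsilon_n\ge w_l+\epsilon(p^{k-l}-1).
\]
Thus $w_k\ge\min_{l<k}\{w_l+\epsilon(p^{k-l}-1)\}$, and so $\gamma\ge\epsilon$. This proves sufficiency and the bound on $c(L/K)$. Conversely, if $L/K$ is strictly APF, then the tower $\{K_n\}$ has $\epsilon_n\ge i_n/(4e_n)\ge c(L/K)q_n/4$ by the same lemma.
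\end{proof}

\section{Proofs of Theorems~\ref{partition theorem} and~\ref{question theorem}}\label{partition section}

The main step toward Theorem~\ref{partition theorem} is to show that strictness is preserved when the levels of the steps are multiplied by bounded factors. We will then compare the given tower with a model whose upper breaks are the numbers of the blocks. We begin by reducing to elementary steps.

\begin{lemma}\label{refinement}
Refine the tower by inserting the elementary subextensions of each $E_{n+1}/E_n$. The $m$-th step of the refined tower has degree $r_m$ and level
\[
\ell_m=\frac{r_1\cdots r_{m-1}\,h_m}{1-1/r_m}.
\]
Moreover $h_m\le4v(p)$.
\end{lemma}

\begin{proof}
Consider a side of the Newton polygon of $g_n$ lying over $[d',d]$, with slope $-\sigma$, ratio $r=d/d'$ and height $h=\sigma(d-d')$. By Proposition~\ref{copolygon} it corresponds to a vertex of $\phi_{E_{n+1}/E_n}$ at $x=e_{n+1}\sigma$, where the slope drops from $d/q_n$ to $d'/q_n$. Reading the sides from right to left lists these vertices in increasing order. The associated elementary step $F'/F$ has $[F:E_n]=q_n/d$ and $[F':E_n]=q_n/d'$. Its degree is therefore $r$, and its level is $e_{n+1}\sigma=[F:K]\,d\sigma=[F:K]\,h/(1-1/r)$. The last assertion follows from Lemma~\ref{coefficients}(\ref{first break}), applied to the refined tower.
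\end{proof}

For a tower whose steps are already elementary we have $h_n=v(b_{n,1})$, and the same two lemmas give the inequalities $\epsilon_n\le h_n\le4\epsilon_n$ quoted in the introduction.

The model need not come from a tower of fields, so we work with numbers only. A \emph{numerical tower} is a sequence of pairs $(q_n,\ell_n)$, with integers $q_n\ge2$ and real numbers $\ell_n\ge1$. We put $e_n:=q_1\cdots q_{n-1}$ and
\begin{gather*}
\theta_n(x):=\max\{x,\,q_nx-(q_n-1)\ell_n\},\\
P_n:=\theta_{n-1}\circ\dots\circ\theta_1,\qquad
Q_n:=\sup_{N\ge n}\ \theta_N\circ\dots\circ\theta_n,\qquad
\psi:=Q_1=Q_n\circ P_n.
\end{gather*}
The \emph{breaks} are the numbers $\beta_n:=P_n^{-1}(\ell_n)\ge1$; they need not be in increasing order. The chain rule and monotone convergence give
\begin{equation}\label{slopes}
P_n'(u)=\prod_{m<n,\ \beta_m\le u}q_m,\qquad
\psi(u)=\int_0^u\prod_{\beta_m\le t}q_m\,dt.
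\end{equation}
So $\psi$ is finite everywhere exactly when $\beta_n\to\infty$. We call the numerical tower \emph{strict} if $\psi$ is finite and there is $c>0$ with $\psi\ge c\psi'$ on $[1,\infty)$. We call it \emph{bounded} if there is $A$ with $\ell_n\le Ae_n$ for all $n$. For the degrees and levels of a tower of fields with elementary steps, we have $\psi=\psi_{L/K}$, and strict means strictly APF.

\begin{lemma}\label{gaps}
Suppose that $\ell_n\le Ae_n$ for all $n$, and put $M_n:=\max\{0,\beta_1,\dots,\beta_{n-1}\}$. Then
\[
\beta_n\le M_n+A\qquad\text{and}\qquad
\frac{P_n(u)}{P_n'(u)}\le\max\Big\{2A,\frac{P_n(u)}{e_n}\Big\}\quad\text{for all }u\ge0.
\]
If $\psi$ is finite, then $\psi\le2A\psi'$.
\end{lemma}

\begin{proof}
On $[M_n,\infty)$ the slope of $P_n$ is $e_n$. This gives $P_n(M_n+A)\ge Ae_n\ge\ell_n$, which is the first inequality, and it gives the second for $u\ge M_n$.

Let $A\le t<M_n$, and let $m$ be the least index with $\beta_m>t-A$. Then $m<n$ and $M_m\le t-A$, so $\beta_m\le t$. By (\ref{slopes}), $P_n'(t-A)\le P_n'(t)/2$. For $u<M_n$ it follows that $P_n'\le2^{-k}P_n'(u)$ on $[0,u-kA]$ for each integer $0\le k\le u/A$. Integrating, we find $P_n(u)\le2AP_n'(u)$. The last assertion follows on letting $n\to\infty$.
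\end{proof}

\begin{proposition}\label{doubling}
For a bounded numerical tower the following are equivalent.
\begin{enumerate}
\item It is strict. \label{is strict}
\item For each $t>0$, the product of the $q_m$ with $u\le\beta_m\le u+t$ is bounded independently of $u$. \label{is sparse}
\item For each $T>0$ there is $C$ such that $Q_n(2x)\le CQ_n(x)<\infty$ for all $n$ and all $0<x\le Te_n$. \label{is doubling}
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $A$ with $\ell_n\le Ae_n$. Assume (\ref{is strict}). Integrating $\psi'/\psi\le1/c$ gives
\begin{equation}\label{exponential}
\psi(u+t)\le\exp(t/c)\,\psi(u)\qquad(u\ge1,\ t\ge0).
\end{equation}
By Lemma~\ref{gaps}, $c\psi'(u+t)\le\psi(u+t)\le2A\exp(t/c)\psi'(u)$ for $u\ge1$. The quotient $\psi'(u+t)/\psi'(u)$ is the product of the $q_m$ with $u<\beta_m\le u+t$, and only finitely many breaks lie in any bounded interval. This proves (\ref{is sparse}).

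Conversely, (\ref{is sparse}) implies that $\beta_n\to\infty$ and that $\psi'(u)/\psi'(u-1)$ is bounded for $u\ge1$. Since $\psi(u)\ge\psi'(u-1)$, we obtain (\ref{is strict}).

Next we deduce (\ref{is doubling}) from (\ref{is strict}). We may take $T\ge A$. Write $x=P_n(u)$ and $2x=P_n(z)$, so that $Q_n(x)=\psi(u)$ and $Q_n(2x)=\psi(z)$. Lemma~\ref{gaps} gives $P_n'/P_n\ge1/(2T)$ on $[u,z]$, whence $z-u\le2T\log2\le 2T$. If $u\ge1$, then $\psi(z)\le\exp(2T/c)\psi(u)$ by (\ref{exponential}). If $u<1$, we use instead that $z\le2u$, by convexity of $P_n$. Then $\psi(z)\le2u\psi'(2)=2\psi'(2)\psi(u)$.

Finally assume (\ref{is doubling}). The case $n=1$ shows that $\psi$ is finite. Fix $u\ge1$ and put $y_n:=P_n(u)/e_n$. Then $y_1\ge1$ and $y_n\to0$, while $y_{n+1}\ge y_n-A$ by the definition of $\theta_n$. The least $n$ with $y_n\le A+1$ therefore has $y_n\ge1$. For this $n$,
\[
P_n(u+1)\le P_n(u)+e_n\le2P_n(u).
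\]
Let $C$ be the constant belonging to $T=A+1$, which does not depend on $u$. Then
\[
\psi'(u)\le\psi(u+1)\le Q_n(2P_n(u))\le CQ_n(P_n(u))=C\psi(u),
\]
and (\ref{is strict}) holds.
\end{proof}

\begin{corollary}\label{perturbation}
Let $(q_n,\ell_n)$ and $(q_n,\tilde\ell_n)$ be bounded numerical towers, and suppose that $\lambda^{-1}\ell_n\le\tilde\ell_n\le\lambda\ell_n$ for some $\lambda\ge1$ and all $n$. If one is strict, so is the other.
\end{corollary}

\begin{proof}
By symmetry we may suppose that the first is strict. From the definitions,
\[
\lambda\theta_n(x/\lambda)\le\tilde\theta_n(x)\le\lambda^{-1}\theta_n(\lambda x).
\]
The outer functions are conjugates of $\theta_n$ by scalings independent of $n$, and all the functions are increasing. Composing, we get
\[
\lambda Q_n(x/\lambda)\le\tilde Q_n(x)\le\lambda^{-1}Q_n(\lambda x).
\]
Choose an integer $s$ with $2^s\ge2\lambda^2$. Given $T$, let $C$ be the constant of Proposition~\ref{doubling}(\ref{is doubling}) for $2^sT$. For $0<x\le Te_n$ we then have
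\[
\tilde Q_n(2x)\le Q_n(2^sx/\lambda)\le C^sQ_n(x/\lambda)\le C^s\tilde Q_n(x),
\]
and these numbers are finite. So the second tower satisfies Proposition~\ref{doubling}(\ref{is doubling}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partition theorem}]
By Lemma~\ref{refinement} the heights are bounded in characteristic zero. By the same lemma we may pass to the refined tower, so that $E_{n+1}/E_n$ is elementary of degree $q_n=r_n$ and level $\ell_n$, with $e_nh_n\le\ell_n\le2e_nh_n$. The numerical tower $(q_n,\ell_n)$ is bounded, say $\ell_n\le Ae_n$.

We describe a partition by the function $\kappa$ with $n\in B_{\kappa(n)}$. A function $\kappa$ from the positive integers to themselves arises from a partition numbered by least elements exactly when
\begin{equation}\label{restricted growth}
\kappa(n)\le1+\max\{0,\kappa(1),\dots,\kappa(n-1)\}\qquad\text{for all }n.
\end{equation}
Put
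\[
R_n:=\prod_{m<n,\ \kappa(m)\le\kappa(n)}q_m.
\]
The product in Condition~(\ref{block height}) is $e_n/R_n$. Up to the value of $C$, that condition therefore says that $\ell_n/R_n$ is bounded above and below by positive constants.

Suppose that $L/K$ is strictly APF, and set $\kappa(n):=\lceil\beta_n/A\rceil$. Then (\ref{restricted growth}) follows from Lemma~\ref{gaps}, and Condition~(\ref{block size}) from Proposition~\ref{doubling}(\ref{is sparse}). Since $\ell_n=P_n(\beta_n)$, convexity, Lemma~\ref{gaps} and (\ref{slopes}) give
\[
P_n'(\beta_n-1)\le\ell_n\le2AP_n'(\beta_n)\le2AR_n.
\]
The quotient $R_n/P_n'(\beta_n-1)$ is a product of $q_m$ over indices $m$ which satisfy $\beta_n-1<\beta_m<\beta_n+A$. It is bounded, again by Proposition~\ref{doubling}(\ref{is sparse}). This proves Condition~(\ref{block height}).

Conversely, suppose that $\kappa$ satisfies the two conditions. Define a numerical tower $(q_n,\tilde\ell_n)$ recursively by $\tilde\ell_n:=\tilde P_n(\kappa(n))$, so that its $n$-th break is $\kappa(n)$. By (\ref{slopes}),
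\[
\tilde\ell_n=\sum_{k=0}^{\kappa(n)-1}\ \prod_{m<n,\ \kappa(m)\le k}q_m.
\]
By (\ref{restricted growth}), each of the values $1,\dots,\kappa(n)-1$ is taken by $\kappa$ before $n$. So each term of the sum is at least twice the preceding one. By Condition~(\ref{block size}), the last term lies between $R_n/C$ and $R_n$. Hence
\[
R_n/C\le\tilde\ell_n\le2R_n\le2e_n.
\]
The new tower is thus bounded. It satisfies Proposition~\ref{doubling}(\ref{is sparse}) by Condition~(\ref{block size}), so it is strict. By Condition~(\ref{block height}), the ratios $\ell_n/\tilde\ell_n$ are bounded above and below by positive constants. Corollary~\ref{perturbation} now shows that $L/K$ is strictly APF.
\end{proof}

We return to an arbitrary tower of fields for the last theorem.

\begin{proof}[Proof of Theorem~\ref{question theorem}]
Transitivity gives $i(L/E_n)=\inf_{m\ge n}i(E_{m+1}/E_m)$. By Lemma~\ref{coefficients}(\ref{first break}), it follows that $\inf\epsilon_n>0$ if and only if $\inf i(L/E_n)/e_n>0$.

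Let $E$ be a finite subextension of $L/K$, and let $m$ be maximal with $K_m\subseteq E$. On $(u_{s-1},u_s)$ the slopes of $\psi_{E/K}$ and $\psi_{L/K}$ are $[E\cap K_s:K]$ and $[K_s:K]$. So the two functions agree exactly on $[0,u_m]$, and $i(L/E)=i_m$ by transitivity. Definition~\ref{def strict} and Lemma~\ref{coefficients}(\ref{first break}), applied to the tower $\{K_m\}$, give
\begin{equation}\label{level bounds}
c(L/K)\,[K_{m+1}:K]\le i_m\le4v(p)\,[K_m:K].
\end{equation}
Thus $i(L/E)/[E:K]$ lies between $c(L/K)/[E:K_m]$ and $4v(p)/[E:K_m]$. This proves (\ref{which towers}).

Now let $L/K$ be Galois. Suppose that $\Gal(L/K)$ has an open subgroup isomorphic to $\Z_p$, with fixed field $F$. The fields between $F$ and $L$ are totally ordered by inclusion. So for large $n$ there is $m$ with $K_m\subseteq E_n\subseteq K_{m+1}$. The degrees $[K_{m+1}:K_m]$ are bounded by (\ref{level bounds}), and (\ref{which towers}) applies.

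If there is no such subgroup, then no procyclic subgroup of the infinite pro-$p$ group $\Gal(L/K)$ is open. We construct a tower recursively. Given $E_n$, choose $\sigma\ne1$ in $\Gal(L/E_nK_n)$. Its fixed field $F$ is infinite over $K$, and $K_s\not\subseteq F$ for some $s$. Let $E_{n+1}\subseteq F$ be a finite proper extension of $E_nK_n$ with $[E_{n+1}:K]\ge n[K_s:K]$. Any $K_m$ contained in $E_{n+1}$ has $m<s$, so $[E_{n+1}:K_m]\ge n$. The $E_n$ form a tower for $L$, and $\inf\epsilon_n=0$ by (\ref{which towers}).
\end{proof}

\section{Examples}\label{examples}

All of our examples come from the trinomials
\[
f_n(x)=x^p+\pi_n^{s_n}x+(-1)^p\pi_n,\qquad 1\le s_n\le p^{n-1}v(p),
\]
with $\pi_1$ a uniformizer of $K$ and $\pi_{n+1}$ a root of $f_n$. The uniformizers are norm compatible. The $n$-th step is elementary, with height $h_n=v(b_{n,1})=s_n/p^{n-1}$ and level $\ell_n=ps_n/(p-1)$. Increasing sequences $(s_n)$ are treated in \cite[Example~4.2]{CDL}. For an arbitrary sequence, Theorem~\ref{APF theorem} says that $L/K$ is APF if and only if
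\begin{equation}\label{subsequences}
\sum_{k\ge1}\frac{s_{n_k}}{p^k}=\infty\qquad\text{for all }n_1<n_2<\cdots.
\end{equation}

\begin{example}\label{trichotomy}
Fix a real number $0<\alpha\le2$, and take $s_{2k-1}=p^{2k-2}$ and $s_{2k}=\lceil p^{\alpha k-1}\rceil$. The odd steps have height $1$, so the differents of the $E_n/K$ have unbounded valuation. The conditions (\ref{CDL conditions}) hold only for $\alpha=2$.
\begin{enumerate}
\item If $\alpha<1$, then $L/K$ is not APF, since (\ref{subsequences}) fails for $n_k=2k$.

\item If $\alpha=1$, then $L/K$ is APF but not strictly APF. Each odd $n_k$ contributes at least $1/p$ to the series in (\ref{subsequences}). If only $t$ of the $n_k$ are odd, then $n_k\ge2(k-t)$, and every term with $k$ large is at least $p^{-t-1}$. So (\ref{subsequences}) holds. Next, for $t\ge1$, consider the path with $d_n=1$ for all $n\le2t$ and for all even $n\le2p^t$, and with $d_n=p$ otherwise. The first $2t$ terms of $W(\dd)$ are at most $1$, and the remaining nonzero terms equal $p^{-t}$. Hence $w_{p^t}\le2t+1$, and $\gamma=0$ by (\ref{linear growth}).

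\item If $\alpha>1$, then $L/K$ is strictly APF. Put $\kappa(2k-1)=k$ and $\kappa(2k)=\lceil(\alpha-1)k\rceil$. The blocks have bounded size. The product in Theorem~\ref{partition theorem}(\ref{block height}) is $1$ for odd $n$. For $n=2k$ it is $p^{k-\lceil(\alpha-1)k\rceil}$, which is $1/h_{2k}$ up to a bounded factor.
\end{enumerate}
For $1<\alpha<2$ we thus obtain a strictly APF extension, with a tower of steps of degree $p$ and norm compatible uniformizers, in which $v(a_{2k,1})\to0$.
\end{example}

\begin{example}\label{not monotone}
By Theorem~\ref{APF theorem}, raising the valuations of the coefficients preserves the APF property. We show that it need not preserve strictness. In particular, the upper bound in Theorem~\ref{partition theorem}(\ref{block height}) cannot be dropped.

Group the steps into consecutive stages $t=1,2,\dots$. Stage $t$ consists of $2t$ steps of height $1$, followed by $2t$ steps of heights $p^{-(2t-1)},\dots,p^{-1},1$. Pair the $j$-th step of the first half of each stage with the $j$-th step of the second half. This partition satisfies the conditions of Theorem~\ref{partition theorem}, so the extension is strictly APF.

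Now raise to $p^{-t}$ every height in stage $t$ which is less than $p^{-t}$. The stage then contains a run of $t$ consecutive steps of height $p^{-t}$. Suppose that the new extension were strictly APF, with partition $\kappa$, and put $\nu(n):=\#\{m<n:\kappa(m)>\kappa(n)\}$. There is a constant $C'$, independent of $t$, with $|\nu(n)-t|\le C'$ on the run. Take $t>C'$. Let $n_0$ be the first index of the run, and let $n_-$ and $n_+$ be indices of the run at which $\kappa$ is least and greatest. By (\ref{restricted growth}), every value up to $\kappa(n_0)$ is taken at or before $n_0$, so
\[
\nu(n_-)\ge\nu(n_0)+\kappa(n_0)-\kappa(n_-).
\]
The indices counted by $\nu(n_+)$ all precede $n_0$, and there is at least one of them. So every value up to $\kappa(n_+)$ is taken before $n_0$, and
\[
\nu(n_0)\ge\nu(n_+)+\kappa(n_+)-\kappa(n_0).
\]
Adding, we get $\kappa(n_+)-\kappa(n_-)\le2C'$. The run therefore meets at most $2C'+1$ blocks, which is impossible for large $t$ because the blocks have bounded size.
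\end{example}

\begin{example}\label{char p example}
Let $K$ have characteristic $p$, so that the $s_n$ may be any positive integers. We construct two APF towers whose exponents $s_n$ agree up to a factor of $3$, and of which exactly one is strictly APF. Thus the hypothesis on heights in Theorem~\ref{partition theorem} cannot be removed.

We use the notation of \S\ref{partition section}. Any sequence $(\beta_n)$ of positive multiples of $p$ is the sequence of breaks of a tower of our trinomials. Indeed, the recursively defined levels $\ell_n=P_n(\beta_n)$ are multiples of $p$ by (\ref{slopes}), and we take $s_n=(p-1)\ell_n/p$.

Fix $\delta\in\{1,2\}$. We prescribe the breaks in stages $t=1,2,\dots$. If stage $t$ begins with step $n$, put
\[
N:=p^t,\qquad M:=M_n,\qquad e:=e_n,\qquad\rho_t:=P_n(M)/e,
\]
so that $\rho_1=0$. The stage consists of $t$ steps with break $M+\delta Np$, followed by $N$ steps with breaks $M+p,M+2p,\dots,M+Np$. By (\ref{slopes}), the first $t$ steps have level $e(\rho_t+\delta Np)$, the $j$-th of the remaining steps has level $e(\rho_t+p+\dots+p^j)$, and
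\[
\rho_{t+1}=(\delta-1)p+\frac{\rho_t+p+\dots+p^N}{p^{N+t}}.
\]
If $0\le\rho_t\le2p$, then the last fraction is at most $3p^{-t}\le p$. By induction, $0\le\rho_t\le2p$ for all $t$ and for both values of $\delta$. It follows that corresponding levels in the two towers, and hence corresponding exponents $s_n$, differ by a factor of at most $3$.

In both towers $\beta_n\to\infty$, so both are APF. The breaks of later stages exceed $M+\delta Np$, so $\rho_{t+1}$ is the value of $\psi/\psi'$ at that vertex. For $\delta=1$ we have $\rho_{t+1}\le3p^{-t}$, and the extension is not strictly APF. For $\delta=2$ we have $\rho_{t+1}\ge p$. Any other vertex $u$ of this tower is the break of a single step, so $\psi$ has slope $\psi'(u)/p$ on $[u-p,u]$, and $\psi(u)\ge\psi'(u)$. Hence $c(L/K)\ge1$ when $\delta=2$.
\end{example}

\end{document}
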